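\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[Rational maps from products of curves]{A short proof of the Bastianelli--Pirola theorem\\ on rational maps from products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bastianelli and Pirola proved that if $C$ and $D$ are very general curves of genus $g\geq 7$ and $g'\geq 2$, then every dominant rational map from $C\times D$ to a surface of general type is birational.
We give a short proof in which $D$ stays fixed and no curve degenerates.
It rests on the bound $h^1(S,T_S)\leq 17$ for minimal surfaces of general type with $p_g=0$, and on the vanishing of a Jacobian determinant.
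\end{abstract}

\maketitle

\section{Introduction}\label{section INTRODUCTION}

Let $X$ be a smooth complex projective variety of general type.
We write $s(X)$ for the number of generically finite dominant rational maps from $X$ to varieties of general type, counted up to birational isomorphism of the target.
Thus $s(X)=1$ means that all these maps are birational.

A very general curve of genus at least two has this property, by a classical application of the Riemann--Hurwitz formula (see e.g.\ \cite[Chapter XXI, Corollary 8.32]{ACG}).
Guerra and Pirola \cite{GP} established it for general surfaces in $\mathbb{P}^3$ of degree between $5$ and $11$.
For products of curves, Bastianelli and Pirola obtained the following result \cite[Theorem 1.2]{BP}.

\begin{theorem}\label{theorem MAIN}
Let $g\geq 7$ and $g'\geq 2$, and let $([C],[D])$ be a very general point of $\mathcal{M}_g\times\mathcal{M}_{g'}$.
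Then $s(C\times D)=1$.
\end{theorem}

For $g'\geq 3$, Lee and Pirola \cite{LP} later excluded targets of Kodaira dimension $0$ and $1$, relying on \cite{BP} for targets of general type.

\smallskip
The proof in \cite{BP} runs as follows.
Hodge theory shows that the target $S$ of a map of degree greater than one has $p_g(S)=0$.
A bound from \cite{GP} and the rigidity of ball quotients then leave at most $19$ moduli for $S$.
Bend-and-break and an analysis of isotrivial fibrations show that $C$ cannot move while $D$ and $S$ are fixed, which settles the case $g\geq 8$.
For $g=7$, a further argument degenerates $D$ to a stable curve with rational and elliptic components, using Faber's results on cycles in $\overline{\mathcal{M}}_{g'}$, an induction on $g'$, and nodal reduction.

Our purpose is to give a simpler proof.
We keep the general plan of \cite{GP,BP}, that is, a Hodge-theoretic reduction to $p_g(S)=0$ followed by a count of moduli, and we make two changes.

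First, we prove that a minimal surface of general type with $p_g=0$ has $h^1(S,T_S)\leq 17$.
As in \cite[Section 2.5]{GP}, we study a section of $\Omega^1_S(K_S)$ by means of semistability and Clifford's theorem (see \cite{Ca,Su} for related bounds).
The gain comes from choosing a section with $K_S^2+3$ prescribed zeros.
Since $17<\dim\mathcal{M}_7$, genus $7$ is no longer a special case, and the whole degeneration argument disappears.

Second, we obtain the rigidity of $C$ directly.
If $C$ moves in a one-parameter family $\mathcal{C}$, the Jacobian of $\mathcal{C}\times D\dashrightarrow S$ in the two directions of $\mathcal{C}$ is a section of a line bundle of negative degree on $D$, so it vanishes.
This replaces both bend-and-break and the study of isotrivial fibrations.

Apart from textbook material, we use only the semistability of $\Omega^1_S$, on which the bound of \cite{GP} used in \cite{BP} also depends.

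\smallskip
As $D$ never moves, it need not have general moduli.
Given a countable algebraically closed field $\Bbbk\subset\mathbb{C}$, we call a curve $C$ of genus $g$ \emph{generic over} $\Bbbk$ if $[C]$ lies on none of the countably many proper closed subvarieties of $\mathcal{M}_g$ defined over $\Bbbk$.
We shall deduce Theorem \ref{theorem MAIN} from the following stronger statement.

\begin{theorem}\label{theorem FIXED}
Let $C$ and $D$ be curves of genus $g\geq 7$ and $g'\geq 2$ with $s(C)=s(D)=1$.
Assume that $D$ is defined over a countable algebraically closed field $\Bbbk\subset\mathbb{C}$, and that $C$ is generic over $\Bbbk$.
Then $s(C\times D)=1$.
\end{theorem}

Section \ref{section PRELIMINARIES} contains the bound on $h^1(S,T_S)$ and two standard facts about families.
Rigidity is the subject of Section \ref{section RIGIDITY}, and the theorems are proved in Section \ref{section PROOF}.

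\section{Preliminaries}\label{section PRELIMINARIES}

After fixing notation, we bound the number of moduli of a surface with $p_g=0$.
We then put a given rational map into a family and describe the resulting monodromy.

\subsection{Notation}\label{subsection NOTATION}
The ground field is $\mathbb{C}$.
Curves and surfaces are smooth, projective and connected, except that a curve lying on a surface may be singular.
The fibre of a family $\mathcal{C}\to B$ over $b$ is written $C_b$, and $\Delta\subset\mathbb{C}$ is a disk centred at $0$.

Throughout, $S$ is a minimal surface of general type, $K$ is its canonical divisor, and $d=K^2$.
We use the following basic facts (see \cite[Chapter VII]{BHPV}).
The divisor $K$ is nef, $d\geq 1$, $\chi(\mathcal{O}_S)\geq 1$, $h^0(3K)=\chi(\mathcal{O}_S)+3d$, and $h^0(T_S)=0$.
The general member $\Gamma$ of a family of irreducible curves covering $S$ has geometric genus at least two and satisfies $K\cdot\Gamma>0$.

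\subsection{Moduli of surfaces with $p_g=0$}
We need the semistability of the cotangent bundle, due to Enoki \cite{En}, in the following form (see also \cite[Corollary 2.4.2]{GP}).

\begin{theorem}\label{theorem ENOKI}
If $\mathcal{O}_S(N)$ is an invertible subsheaf of $\Omega^1_S$, then $K\cdot N\leq d/2$.
\end{theorem}

The next estimate is proved by a classical argument (cf.\ \cite[Section 1]{Be}).

\begin{lemma}\label{lemma CLIFFORD}
If $d\leq 9$, then every divisor $A$ on $S$ satisfies
\begin{equation*}
2h^0(A)\leq \frac{(K\cdot A)^2}{d}+5.
\end{equation*}
\end{lemma}

\begin{proof}
Set $r=h^0(A)-1$.
We have to show that $(K\cdot A)^2\geq (2r-3)d$, so we may assume $r\geq 2$.

Suppose that $|A|$ maps $S$ onto a surface.
Let $\tau\colon \widetilde{S}\to S$ be a sequence of blow-ups such that the moving part of $|\tau^*A|$ is base point free, and let $M$ be a general member of this moving part.
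Then $M$ is smooth and irreducible.
Since $K_{\widetilde{S}}\cdot M\geq 0$, we have $0<M^2\leq 2g(M)-2$, and Clifford's inequality gives $r\leq h^0(\mathcal{O}_M(M))\leq M^2/2+1$.
By the nefness of $K$ and the Hodge index theorem,
\begin{equation*}
(K\cdot A)^2\geq(\tau^*K\cdot M)^2\geq dM^2\geq (2r-2)d.
\end{equation*}

Otherwise $|A|$ maps $S$ onto a curve, which has degree at least $r$.
The moving part of $|A|$ is then numerically equivalent to $a\Gamma$, where $a\geq r$ and $\Gamma$ is the general member of a pencil of irreducible curves.
In particular $\Gamma^2\geq 0$ and $K\cdot\Gamma\geq 1$.
If $K\cdot\Gamma=1$, then $\Gamma^2$ is odd by adjunction, and the Hodge index theorem forces $d=1$.
As $d\leq 9$, we get $(K\cdot\Gamma)^2\geq d/3$ in every case.
Hence $(K\cdot A)^2\geq r^2d/3\geq(2r-3)d$.
\end{proof}

\begin{proposition}\label{proposition 17}
If $p_g(S)=0$, then $h^1(S,T_S)\leq 17$.
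\end{proposition}

\begin{proof}
From $\chi(\mathcal{O}_S)\geq 1$ we get $q(S)=0$ and $\chi(\mathcal{O}_S)=1$, so Noether's formula gives $d=10-b_2(S)\leq 9$.
Let $E=\Omega^1_S(K)$, a rank two bundle with determinant $\mathcal{O}_S(3K)$.
Riemann--Roch gives $\chi(T_S)=2d-10$, and hence $h^1(T_S)=h^0(E)+10-2d$ by Serre duality.
Suppose for a contradiction that
\begin{equation}\label{equation ASSUMPTION}
h^0(E)\geq 2d+8.
\end{equation}

Let $P\subset S$ consist of $d+3$ general points.
Since $h^0(3K)=3d+1$, we have $h^0(\mathcal{I}_P(3K))=2d-2$.
Vanishing on $P$ imposes at most $2d+6$ conditions on $H^0(E)$, so some non-zero section $\alpha$ of $E$ vanishes on $P$.
Let $L\geq 0$ be the divisorial part of its zero scheme.
The sheaf map $\alpha\wedge -\colon E\to\mathcal{O}_S(3K)$ has kernel $\mathcal{O}_S(L)$, and its image lies both in $\mathcal{I}_P(3K)$ and in $\mathcal{O}_S(3K-L)$.
Therefore
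\begin{align}
h^0(E)&\leq h^0(L)+2d-2, \label{equation FIRST}\\
h^0(E)&\leq h^0(L)+h^0(3K-L). \label{equation SECOND}
\end{align}

Write $K\cdot L=\lambda d$, with $\lambda\geq 0$.
By \eqref{equation ASSUMPTION} and \eqref{equation FIRST} we have $h^0(L)\geq 10$.
Lemma \ref{lemma CLIFFORD} then gives $\lambda^2\geq 15/d\geq 5/3$, so $\lambda>5/4$.
Theorem \ref{theorem ENOKI}, applied to $\mathcal{O}_S(L-K)\subset\Omega^1_S$, gives $\lambda\leq 3/2$.
Applying Lemma \ref{lemma CLIFFORD} to both terms of \eqref{equation SECOND}, we find
\begin{equation*}
h^0(E)\leq 5+\frac{\lambda^2+(3-\lambda)^2}{2}\,d
=5+\left(\frac94+\Big(\lambda-\frac32\Big)^2\right)d
\leq 2d+5+\frac{5d}{16}.
\end{equation*}
Since $5d/16\leq 45/16<3$, this contradicts \eqref{equation ASSUMPTION}.
\end{proof}

\subsection{Families of rational maps}
When $C$ is generic, any rational map from $C\times D$ deforms along with $C$.

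\begin{lemma}\label{lemma FAMILY}
Let $C$ and $D$ be as in Theorem \ref{theorem FIXED}, and let $f\colon C\times D\dashrightarrow S$ be a rational map.
There exist a smooth irreducible variety $B$, a point $o\in B$, smooth projective families $\mathcal{C},\mathcal{X},\mathcal{S}$ over $B$, and $B$-morphisms
\begin{equation*}
\mathcal{C}\times D\stackrel{\sigma}{\longleftarrow}\mathcal{X}\stackrel{\varphi}{\longrightarrow}\mathcal{S}
\end{equation*}
such that
\begin{itemize}
\item[(i)] $\sigma$ is an isomorphism away from a closed subset $\mathcal{Z}\subset\mathcal{C}\times D$ which is finite over $B$;
\item[(ii)] $C_o=C$, $S_o=S$ and $\varphi_o\circ\sigma_o^{-1}=f$;
\item[(iii)] the modular map $\mu\colon B\to\mathcal{M}_g$ is dominant, and its non-empty fibres have codimension $3g-3$ in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Resolve $f$ by blowing up points, obtaining $C\times D\leftarrow X\to S$.
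This diagram is defined over a finitely generated $\Bbbk$-algebra $R\subset\mathbb{C}$, with $D$ coming from $\Bbbk$.
Put $B=\operatorname{Spec}(R\otimes_{\Bbbk}\mathbb{C})$, which is irreducible because $\Bbbk$ is algebraically closed, and let $o$ be the point given by the inclusion $R\subset\mathbb{C}$.
We get a diagram over $B$ satisfying (ii).
Inverting a non-zero element of $R$ does not remove $o$, and by doing so we can achieve (i) and make $B$ and the three families smooth.
The closure of $\mu(B)$ is defined over $\Bbbk$ and contains $[C]$, so it equals $\mathcal{M}_g$.
Inverting one more element gives (iii).
\end{proof}

\subsection{Cohomology of products of curves}
In the situation of Lemma \ref{lemma FAMILY}, the group $\pi_1(B,o)$ acts on the K\"unneth summand $H^1(C,\mathbb{C})\otimes H^1(D,\mathbb{C})$ of $H^2(C\times D,\mathbb{C})$, and the action on the second factor is trivial.

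\begin{lemma}\label{lemma MONODROMY}
Every invariant subspace of $H^1(C,\mathbb{C})\otimes H^1(D,\mathbb{C})$ has the form $H^1(C,\mathbb{C})\otimes W$, for some subspace $W\subset H^1(D,\mathbb{C})$.
\end{lemma}

\begin{proof}
The universal family over the locus of curves without automorphisms in $\mathcal{M}_g$ has monodromy group $\Sp(2g,\mathbb{Z})$.
Since $\mu$ is dominant, the monodromy group of $\mathcal{C}\to B$ has finite index in $\Sp(2g,\mathbb{Z})$.
It is therefore Zariski dense in $\Sp(2g,\mathbb{C})$ and acts irreducibly on $H^1(C,\mathbb{C})$.
The assertion follows from Schur's lemma.
\end{proof}

\section{Families of curves and rigidity}\label{section RIGIDITY}

We now show that $C$ cannot move when $D$ and $S$ are fixed.
The statement plays the role of \cite[Proposition 3.2 and Claim 4.3]{BP}.
Its proof uses only the negativity of $\bigwedge^2T_S$ on moving curves, in the spirit of the rigidity theorem of Kobayashi and Ochiai \cite{KO}.

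\begin{proposition}\label{proposition RIGIDITY}
Let $\mathcal{C}\to\Delta$ be a smooth proper family of curves of genus $g\geq 2$ with $s(C_0)=1$, and let $D$ be a curve.
Let $\mathcal{Z}\subset\mathcal{C}\times D$ be a closed subset meeting $C_0\times D$ in a finite set, and let
\begin{equation*}
F\colon(\mathcal{C}\times D)\smallsetminus\mathcal{Z}\longrightarrow S
\end{equation*}
be a holomorphic map restricting to a dominant rational map $f\colon C_0\times D\dashrightarrow S$.
Then $C_t\cong C_0$ for all $t$ near $0$.
\end{proposition}

\begin{proof}
Fix a general point $(x,y)\in C_0\times D$.
Then $f$ is \'etale at $(x,y)$, and the curves $\{x\}\times D$ and $C_0\times\{y\}$ avoid $\mathcal{Z}$.
By Section \ref{subsection NOTATION}, their images in $S$ have geometric genus at least two and positive intersection with $K$.
Both curves are compact.
So, after shrinking $\Delta$, the map $F$ is defined on $\mathcal{C}\times\{y\}$ and on $U\times D$, where $U$ is a ball around $x$ in the complex surface $\mathcal{C}$, with coordinates $u_1,u_2$.

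For $u\in U$, let $F_u=F(u,\cdot)\colon D\to S$, and consider the Jacobian
\begin{equation*}
\frac{\partial F}{\partial u_1}\wedge\frac{\partial F}{\partial u_2}\,(u,\cdot)\in H^0\big(D,F_u^*\mathcal{O}_S(-K)\big).
\end{equation*}
The degree of this line bundle does not depend on $u$, and it is negative for $u=x$.
Hence the Jacobian vanishes identically.
In particular, the map $G=F(\cdot,y)\colon\mathcal{C}\to S$ has rank at most one on $U$.

Let $\Gamma=G(C_0)$.
As $G|_{C_0}$ is an immersion at $x$, the rank of $G$ is exactly one near $x$, and the constant rank theorem shows that $G$ sends a neighbourhood of $x$ in $\mathcal{C}$ into $\Gamma$.
Thus the analytic subset $G^{-1}(\Gamma)$ of the connected manifold $\mathcal{C}$ has an interior point, so it is all of $\mathcal{C}$.

The degree of $G\colon C_t\to\Gamma$ equals $\deg(G^*K|_{C_t})/(K\cdot\Gamma)$, which is independent of $t$.
For $t=0$ it is one, because $s(C_0)=1$ and $\Gamma$ has geometric genus at least two.
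Hence every $C_t$ is the normalization of $\Gamma$.
\end{proof}

\section{Proof of Theorems \ref{theorem MAIN} and \ref{theorem FIXED}}\label{section PROOF}

We first reduce to targets of geometric genus zero, by adapting the argument of \cite[Lemma 4.1]{BP} to a fixed curve $D$.

\begin{lemma}\label{lemma p_g}
Let $C$ and $D$ be as in Theorem \ref{theorem FIXED}, and let $f\colon C\times D\dashrightarrow S$ be dominant.
If $p_g(S)>0$, then $f$ is birational.
\end{lemma}

\begin{proof}
Take a family as in Lemma \ref{lemma FAMILY}.
Composing $(\sigma_o)_*\varphi_o^*$ with the K\"unneth projection, we get a morphism of Hodge structures
\begin{equation*}
H^2(S,\mathbb{C})\longrightarrow H^1(C,\mathbb{C})\otimes H^1(D,\mathbb{C}),
\end{equation*}
which on $H^{2,0}(S)$ is the injective map $f^*$.
It commutes with the action of $\pi_1(B,o)$, so its image is $H^1(C,\mathbb{C})\otimes W$ for some $W$, by Lemma \ref{lemma MONODROMY}.
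Intersecting with $H^{2,0}(C\times D)=H^{1,0}(C)\otimes H^{1,0}(D)$ gives
\begin{equation*}
f^*H^{2,0}(S)=H^{1,0}(C)\otimes\big(W\cap H^{1,0}(D)\big).
\end{equation*}
Since $p_g(S)>0$, this space contains $H^{1,0}(C)\otimes\eta$ for some $\eta\neq 0$.
The curve $C$ is generic, hence not hyperelliptic, so the ratios of these forms generate $\mathbb{C}(C)$.
Thus $\mathbb{C}(C)\subset f^*\mathbb{C}(S)$, and the projection $C\times D\to C$ is constant on the general fibre of $f$.
Consequently, for general $x\in C$, the curve $\{x\}\times D$ maps with degree $\deg f$ onto its image.
That image has geometric genus at least two and $s(D)=1$, so $\deg f=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem FIXED}]
Suppose that $f\colon C\times D\dashrightarrow S$ is a dominant rational map of degree greater than one to a surface of general type, which we may take to be smooth and minimal.
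Lemma \ref{lemma p_g} and Proposition \ref{proposition 17} give $h^1(S,T_S)\leq 17$.

Take a family as in Lemma \ref{lemma FAMILY}.
By Kuranishi's theorem \cite{Ku}, every deformation of $S$ is locally pulled back from a family over an analytic subspace of a neighbourhood of $0$ in $H^1(S,T_S)$, with central fibre $S$.
Let $\kappa\colon(B,o)\to(H^1(S,T_S),0)$ be a holomorphic germ inducing $\mathcal{S}$.
Then
\begin{equation*}
\operatorname{codim}_o\kappa^{-1}(0)\leq h^1(S,T_S)\leq 17<3g-3=\operatorname{codim}_o\mu^{-1}([C]).
\end{equation*}
Hence the germ of $\kappa^{-1}(0)$ at $o$ is not contained in $\mu^{-1}([C])$, and there is a holomorphic arc $\gamma\colon\Delta\to\kappa^{-1}(0)$ with $\gamma(0)=o$ and $\mu\circ\gamma$ non-constant.

As $\kappa\circ\gamma=0$, we have $\gamma^*\mathcal{S}\cong\Delta\times S$.
Pull back $\varphi\circ\sigma^{-1}$ along $\gamma$ and project to $S$.
The resulting map satisfies the hypotheses of Proposition \ref{proposition RIGIDITY} for the family $\gamma^*\mathcal{C}\to\Delta$.
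Therefore $\mu\circ\gamma$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem MAIN}]
Being very general, the point $([C],[D])$ lies on no proper closed subvariety of $\mathcal{M}_g\times\mathcal{M}_{g'}$ defined over $\overline{\mathbb{Q}}$, and $s(C)=s(D)=1$.
Let $\Bbbk\subset\mathbb{C}$ be the algebraic closure of the field $\overline{\mathbb{Q}}([D])$ generated by the coordinates of $[D]$.
Then $\Bbbk$ is countable and $D$ is defined over it.
The fields $\Bbbk([C])$ and $\Bbbk$ have transcendence degree $(3g-3)+(3g'-3)$ and $3g'-3$ over $\overline{\mathbb{Q}}$, respectively.
So $\Bbbk([C])$ has transcendence degree $3g-3$ over $\Bbbk$, which means that $C$ is generic over $\Bbbk$.
Theorem \ref{theorem FIXED} now applies.
\end{proof}

\begin{remark}
Except for the inequality $17<3g-3$, the argument needs only $g\geq 3$.
For $3\leq g\leq 6$, under the other hypotheses of Theorem \ref{theorem FIXED}, it shows that a minimal surface of general type dominated by $C\times D$ with degree greater than one has $p_g(S)=0$ and $h^1(S,T_S)\geq 3g-3$.
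We do not decide whether such surfaces exist; according to \cite[Conjecture 1.3]{BP}, they should not when both curves are general.
\end{remark}

\begin{thebibliography}{BHPV}

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. A. Griffiths, \emph{Geometry of algebraic curves, Vol. II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BP]{BP} F. Bastianelli and G. P. Pirola, On dominant rational maps from products of curves to surfaces of general type, \emph{Bull. Lond. Math. Soc.} \textbf{45} (2013), 1310--1322. Numbering as in arXiv:1206.4496.

\bibitem[Be]{Be} A. Beauville, L'application canonique pour les surfaces de type g\'en\'eral, \emph{Invent. Math.} \textbf{55} (1979), 121--140.

\bibitem[Ca]{Ca} F. Catanese, On the moduli spaces of surfaces of general type, \emph{J. Differential Geom.} \textbf{19} (1984), 483--515.

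\bibitem[En]{En} I. Enoki, Stability and negativity for tangent sheaves of minimal K\"ahler spaces, in \emph{Geometry and analysis on manifolds}, Lecture Notes in Math. 1339, Springer, 1988, 118--126.

\bibitem[GP]{GP} L. Guerra and G. P. Pirola, On rational maps from a general surface in $\mathbb{P}^3$ to surfaces of general type, \emph{Adv. Geom.} \textbf{8} (2008), 289--307. Numbering as in arXiv:math/0611026.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, Meromorphic mappings onto compact complex spaces of general type, \emph{Invent. Math.} \textbf{31} (1975), 7--16.

\bibitem[Ku]{Ku} M. Kuranishi, On the locally complete families of complex analytic structures, \emph{Ann. of Math.} \textbf{75} (1962), 536--577.

\bibitem[LP]{LP} Y. Lee and G. P. Pirola, On rational maps from the product of two general curves, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{16} (2016), 1139--1152.

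\bibitem[Su]{Su} H. Sun, On the Clifford theorem for surfaces, arXiv:1203.0719.

\end{thebibliography}

\end{document}
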